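\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[font=small]{caption}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Critical wave fronts for singularly perturbed Born-Infeld models: \\ arbitrary reactions and sharp convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the critical traveling fronts of $u_t=\eps(\phi(u_x))_x+f(u)$ for $\eps\to0^+$, where $\phi$ is a singular flux such as the Born-Infeld one, $\phi(s)=s/\sqrt{1-s^2}$. For this flux, Garrione found the limit speed and the limit profile when $f$ is monostable or of combustion type and has a single local maximum. We remove the assumptions on the shape of $f$ and allow a general singular $\phi$. If the primitive $F$ of $f$ satisfies $F(1)>0$, the critical speed always tends to $\bar c=\max F(v)/v$. The profiles converge uniformly to an explicit limit under a sign condition which holds for all monostable, combustion and bistable reactions, and which is necessary if $f$ is Lipschitz continuous. The limit is never fully piecewise linear, which disproves a conjecture of Garrione on the bistable case. For the Born-Infeld flux we also determine the leading correction to $\bar c$, for every reaction. It is at most of order $\eps^{2/3}$, this bound being optimal, and it is asymptotic to a multiple of $\eps^{4/5}$ in the nondegenerate case. Finally, we obtain rates for the profiles and describe all the limits of the two-parameter Born-Infeld model.
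\end{abstract}

\section{Introduction}

This paper is concerned with the traveling fronts of the reaction-diffusion equation
\begin{equation}\label{PDE}
u_t=\eps\left(\frac{u_x}{\sqrt{1-u_x^2}}\right)_x+f(u), \qquad x\in\R,\ t\in\R,
\end{equation}
where $\eps>0$ is small and $f$ vanishes at $0$ and $1$. The second-order operator comes from the nonlinear electrodynamics of Born and Infeld \cite{BorInf}, and it also gives the mean curvature of a spacelike graph in Minkowski space \cite{BarSim}. It enforces the bound $|u_x|<1$ however small $\eps$ is. Fronts therefore cannot collapse to a step, as they do for linear \cite{HilKim} or saturating \cite{Gar21} diffusion.
\smallbreak
A \emph{front} with speed $c$ is a solution $u=v(x+ct)$ whose profile $v\in C^2(\R)$ satisfies
\begin{equation}\label{TW}
\eps(\phi(v'))'-cv'+f(v)=0, \qquad v(-\infty)=0,\quad v(+\infty)=1,\quad 0<v'<1.
\end{equation}
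For \eqref{PDE} one has $\phi(s)=s/\sqrt{1-s^2}$, but we will admit more general singular fluxes. The least speed of a front is the \emph{critical speed} $c_\eps^*$. The corresponding \emph{critical profile} $v_\eps$ is normalized by $v_\eps(0)=\mathcal V_0$, with $\mathcal V_0\in(0,1)$ fixed. We write $F(v)=\int_0^vf(s)\,ds$.
\smallbreak
The existence of fronts for this kind of operator was studied by Coelho and Sanchez \cite{CoeSan}; see also Arias and Campos \cite{AriCam} for general fluxes and monostable reactions. (Relativistic-type diffusions are also the subject of \cite{WuKon}, which we have not been able to consult.) The limit $\eps\to0^+$ in \eqref{PDE} was investigated by Garrione \cite{Gar23}, and his main result is our starting point. Suppose that $f$ is monostable (type A) or of combustion type (type B), and that
\begin{center}
(F) \; $f$ is Lipschitz continuous and has a single local maximum point in $\{f>0\}$.
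\end{center}
Let $v_+$ be the largest root of $F(v)=vf(v)$. By \cite[Theorems 26 and 31]{Gar23}, $c_\eps^*\to f(v_+)$, and $v_\eps$ tends to a profile which rises from $0$ to $v_+$ with slope $1$ and then follows the inviscid equation $f(v_+)v'=f(v)$. For non-balanced bistable (type C) reactions, only a part of the limit profile is identified in \cite{Gar23}, and the limit speed is left open. It is conjectured in \cite[Section 4.5]{Gar23} that two behaviors then occur, depending on $f$: the one just described and, for nearly balanced $f$, a fully piecewise linear limit with speed $F(1)$. To our knowledge, no rate of convergence has been obtained so far.
\smallbreak
Here $f$ is only required to be continuous, linearly controlled at $0$ and $1$, and such that $F(1)>0$. It may change sign any number of times. The results are expressed through
\begin{equation}\label{defc}
\bar c=\max_{v\in(0,1]}\frac{F(v)}{v}, \qquad g(v)=\bar cv-F(v), \qquad Z=\{v\in(0,1] : g(v)=0\}, \qquad v_+=\max Z
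\end{equation}
(under (F), the two definitions of $v_+$ agree), and they can be summarized as follows.
\begin{itemize}
\item For every singular flux and every reaction admitting fronts, $c_\eps^*\to\bar c$. Under an explicit sign condition, fronts exist for small $\eps$ and $v_\eps$ converges uniformly to an explicit profile, in which linear and inviscid pieces alternate. For Lipschitz continuous $f$ the condition is also necessary (Theorem \ref{main}).
\item The condition holds for all reactions of type A, B and C. The limit profile is always sharp at $0$ and never reaches $1$, and $\bar c>F(1)$. Hence \textbf{the conjectured piecewise linear behavior does not occur} (Corollary \ref{ABC}). Without (F), the rule of the largest root may give a wrong speed, and the profile may have further corners (Remark \ref{humps}).
\item For \eqref{PDE}, a variational formula gives \textbf{the leading term of $c_\eps^*-\bar c$ for every reaction} (Theorem \ref{formula}). Its consequences, proved in Theorem \ref{rates}, are displayed in Table \ref{tab}. Under (F), the profiles converge at exactly the same rate as the speeds (Theorem \ref{profiles}).
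\item For the two-parameter model of \cite{Gar23}, the critical fronts form, after rescaling, a compact arc joining the limit profile to the front of the linear diffusion equation (Theorem \ref{ab}). This covers all the asymptotic regimes, including the one left open in \cite[Section 5]{Gar23}.
\end{itemize}

\begin{table}[ht!]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|}
\hline
Reaction & $c_\eps^*-\bar c$ \\
\hline
arbitrary & $O(\eps^{2/3})$ and $\gg\eps$ \\
\hline
$Z$ of positive measure & $\sim \text{const}\cdot\eps^{2/3}$ \\
\hline
$Z=\{v_+\}$, \ $g(v)\sim A|v-v_+|^m$ \ ($m>1$) & $\sim\text{const}\cdot\eps^{2m/(3m-1)}$ \\
\hline
$Z=\{v_+\}$, \ $f'(v_+)<0$ & $\sim\kappa\,v_+^{-1}\,\bar c^{\,2/5}\,|f'(v_+)|^{-1/5}\,\eps^{4/5}$ \\
\hline
\end{tabular}
\caption{The correction to the limit speed for \eqref{PDE}; $\kappa\in(1.41,1.6)$ is a universal constant}\label{tab}
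\end{table}

Several of our tools are borrowed. The first-order reduction goes back to \cite{FifMcL}. The inequality $c_\eps^*\geq\bar c$ was observed in \cite[Section 2]{Gar23}, and the lower solution that we use near $0$ comes from \cite{CoeSan, Gar23}. Formula \eqref{defy} below is Skorokhod's reflection formula \cite{Sko}. The idea of testing the reduced equation with decreasing weights, used in Section \ref{sec4}, is due to Benguria and Depassier \cite{BenDep96, BenDep17}.

\section{The first-order reduction and the limit speed}\label{sec2}

Throughout the paper, we assume that
\begin{itemize}
\item[(H)] $f\in C([0,1])$, $F(1)>0$, and $|f(s)|\leq k\min\{s,1-s\}$ on $[0,1]$ for some $k>0$;
\item[($\Phi$)] $\phi\in C^1([0,1))$, $\phi(0)=0$, $\phi'>0$ on $[0,1)$, and $\phi(s)\to+\infty$ for $s\to1^-$.
\end{itemize}
The case $F(1)<0$ reduces to this one upon replacing $v(z)$ by $1-v(-z)$. If $F(1)=0$, fronts are stationary and are found by quadrature, see \cite[Section 4.1]{Gar23}. We say that $f$ is of \emph{type A} if $f>0$ on $(0,1)$. We say that it is of \emph{type B} (resp., \emph{type C}) if, for some $\alpha\in(0,1)$, $f>0$ on $(\alpha,1)$ and $f=0$ (resp., $f<0$) on $(0,\alpha)$.
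\smallbreak
Since $F(v)/v\leq kv/2$, the maximum in \eqref{defc} is attained and $0<\bar c\leq k/2$. We fix
$$
\theta=\frac{\bar c}{4k}, \qquad\text{so that}\quad |f|\leq\frac{\bar c}{4}\ \text{ on }[0,\theta].
$$
The function $g$ is nonnegative and $g'(1)=\bar c>0$, so $g(1)>0$. Therefore
\begin{equation}\label{propZ}
\bar c>F(1), \qquad Z\text{ is a compact subset of }(\theta,1), \qquad f=\bar c\ \text{ on }Z.
\end{equation}

The function $Q(p)=\int_0^ps\phi'(s)\,ds$ is an increasing bijection of $[0,1)$ onto $[0,+\infty)$. Let $R$ be its inverse, extended by $0$ to negative arguments, and let $R_\eps(y)=R(y/\eps)$. If $v$ solves \eqref{TW}, the function defined by $y(v(z))=\eps Q(v'(z))$ satisfies
\begin{gather}
y'=cR_\eps(y)-f(v), \label{ODE}\\
y(0)=y(1)=0, \qquad y>0\ \text{ on }(0,1). \label{BC}
\end{gather}
Indeed, $y$ has limits at $0$ and $1$ because $y'$ is bounded, and they vanish because $v'$ is integrable. If \eqref{ODE}--\eqref{BC} has a solution, we call $c$ \emph{admissible}. In this case $c\int_0^1R_\eps(y)=F(1)$, so $c>0$. Moreover, $R<1$ gives $0<y(v_+)\leq cv_+-F(v_+)$, whence
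\begin{equation}\label{lowerc}
c>\bar c \quad\text{ for every admissible } c.
\end{equation}
Conversely, a solution of \eqref{ODE}--\eqref{BC} produces a front by inversion of $z(v)=\int_{\mathcal V_0}^vds/R_\eps(y(s))$. This integral diverges at $0$ and at $1$, since $R(s)=O(\sqrt s)$ and (H) imply $y(v)=O(v^2(1-v)^2)$.
\smallbreak
For $c>0$, a \emph{lower solution} of \eqref{ODE} is a Lipschitz continuous function $u$ with $u'\leq cR_\eps(u)-f$ almost everywhere. If $y$ is a solution and $u$ is a lower solution on $[v_1,v_2]$, then $(y-u)^+$ is nondecreasing, because $R$ is. Hence
\begin{equation}\label{comp}
y(v_2)\leq u(v_2) \quad\Longrightarrow\quad y\leq u\ \text{ on }[v_1,v_2].
\end{equation}
In particular, \eqref{ODE} has a unique solution $Y_c$ on $[0,1]$ with $Y_c(1)=0$. It depends continuously on $c$ and is nonincreasing in $c$.

\begin{lemma}\label{critical}
Let $\eps>0$ be such that admissible speeds exist. Then they have a minimum $c_\eps^*$, and $Y_c(0)>0$ for $0<c<c_\eps^*$. In particular, if \eqref{ODE} has a lower solution $u$ on $[0,1]$ with $u(0)=0\leq u(1)$, then $c_\eps^*\leq c$.
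\end{lemma}
\begin{proof}
Let $c_\eps^*\geq\bar c$ be the infimum of the admissible speeds. By monotonicity, $Y_c>0$ on $(0,1)$ for $0<c\leq c_\eps^*$. By continuity $Y_{c_\eps^*}(0)=0$, so $c_\eps^*$ is admissible. Smaller speeds are not, so they satisfy $Y_c(0)>0$. Finally, the existence of $u$ gives $Y_c(0)\leq0$ by \eqref{comp}.
\end{proof}

Statements involving $c_\eps^*$ always refer to those $\eps$ for which fronts exist. For such $\eps$, we set
$$
\delta_\eps=c_\eps^*-\bar c>0, \qquad y_\eps=Y_{c_\eps^*}, \qquad p_\eps=R_\eps(y_\eps), \qquad q_\eps=\eps\phi(p_\eps), \qquad z_\eps(v)=\int_{\mathcal V_0}^v\frac{ds}{p_\eps(s)}.
$$
Thus $z_\eps$ is the inverse of $v_\eps$, while $p_\eps(v)$ and $q_\eps(v)$ are the slope and the flux of $v_\eps$ at the level $v$.

\begin{lemma}\label{barrier}
Let $\psi_\eps(v)=\eps Q\big(\phi^{-1}(\bar cv/(2\eps))\big)$. The following hold:
\begin{enumerate}
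\item for small $\eps$, one has $Y_c\geq\psi_\eps$ on $[0,\theta]$ for all $c\geq\bar c$ with $Y_c(0)>0$, and $y_\eps\geq\psi_\eps$ on $[0,\theta]$;
\item for each fixed $c>\bar c$, one has $Y_c(0)\leq0$ if $\eps$ is small.
\end{enumerate}
Consequently, $c_\eps^*\to\bar c$ for $\eps\to0^+$.
\end{lemma}
\begin{proof}
1. We have $\psi_\eps'=\frac{\bar c}{2}R_\eps(\psi_\eps)=\frac{\bar c}{2}\phi^{-1}(\bar cv/(2\eps))$. Hence $\psi_\eps$ is a lower solution on $[0,\theta]$ for all $c\geq\bar c$ as soon as $\frac{\bar c}2R_\eps(\psi_\eps)\geq kv$ there, that is,
$$
\frac{\bar cv}{2\eps}\geq\phi\Big(\frac{2kv}{\bar c}\Big) \quad\text{ for } v\in[0,\theta].
$$
This is true for small $\eps$, since $2kv/\bar c\leq1/2$ and $\phi$ is Lipschitz continuous on $[0,1/2]$. If $Y_c\leq\psi_\eps$ at some point of $[0,\theta]$, then \eqref{comp} gives $Y_c(0)\leq0$. This proves the first claim. The second follows by letting $c\uparrow c_\eps^*$.

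2. Let $c'=(c+\bar c)/2$ and $h(v)=c'v-F(v)$. The function $h$ vanishes at $0$, increases on $[0,\theta]$, and is at least $(c'-\bar c)\theta$ on $[\theta,1]$. So there is $\rho\in(0,\theta)$ such that $h\geq h(\rho)$ on $[\rho,1]$. Define
$$
u=\psi_\eps\ \text{ on }[0,\rho], \qquad u=\psi_\eps(\rho)+h-h(\rho)\ \text{ on }[\rho,1].
$$
On $[\rho,1]$ we have $u\geq\psi_\eps(\rho)$, and $\psi_\eps(\rho)\to\bar c\rho/2>0$ for $\eps\to0^+$. For small $\eps$ it follows that $cR_\eps(u)\geq c'=u'+f$ there. Thus $u$ is a lower solution on $[0,1]$, and \eqref{comp} gives $Y_c(0)\leq u(0)=0$.

The last assertion follows from Item 2, Lemma \ref{critical} and \eqref{lowerc}.
\end{proof}

\section{The limit profile for a general reaction}\label{sec3}

In the limit, \eqref{ODE} should reduce to $y'=\bar c-f$ wherever $y>0$, while $y$ has to remain nonnegative. This suggests defining
\begin{equation}\label{defy}
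\bar y(v)=\max_{s\in[v,1]}\int_v^s(f-\bar c)=g(v)-\min_{[v,1]}g, \qquad \cI=\{v\in(0,1):\bar y(v)=0\}.
\end{equation}
In words, $v\in\cI$ if no average of $f$ over an interval $[v,s]$ exceeds $\bar c$. In particular, $f\leq\bar c$ on $\cI$, and $\cI$ contains a left neighborhood of $1$. Since $\bar y=g$ on $[0,v_+]$, we also have $\cI\cap(0,v_+]=Z$. The candidate limit slope is
$$
P(v)=\begin{cases} 1 & v\in(0,1)\setminus\cI, \\ f(v)/\bar c & v\in\cI, \end{cases}
$$
and $P=1$ on $(0,v_+]$ by \eqref{propZ}. The function $\bar y$ is Lipschitz continuous, with $\bar y'=\bar c-f$ on $(0,1)\setminus\cI$ and $\bar y'=0$ almost everywhere on $\cI$. Thus $\bar y'=\bar cP-f$ almost everywhere. We introduce the condition
\begin{center}
(G) \; $f>0$ on $\cI$.
\end{center}
Under (G), $P$ is bounded away from $0$ on each interval $(0,v]$ with $v<1$, while $P(v)\leq k(1-v)/\bar c$ near $1$. Hence
$$
\bar z(v)=\int_{\mathcal V_0}^v\frac{ds}{P(s)}
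$$
maps $[0,1)$ increasingly onto a half-line $[z_0,+\infty)$. We denote by $\bar v$ its inverse, extended by $0$ on $(-\infty,z_0]$. This is a $1$-Lipschitz function with $\bar v'=P(\bar v)$ almost everywhere on $(z_0,+\infty)$: it solves the inviscid equation $\bar cv'=f(v)$ at the levels in $\cI$ and has slope $1$ at the other ones.

\begin{theorem}\label{main}
Assume \textnormal{(H)} and \textnormal{($\Phi$)}. The following hold for $\eps\to0^+$:
\begin{enumerate}
\item along the values of $\eps$ for which fronts exist, $c_\eps^*\to\bar c$ and $y_\eps\to\bar y$ uniformly on $[0,1]$;
\item if \textnormal{(G)} holds, then fronts exist for every small $\eps$, $v_\eps\to\bar v$ uniformly on $\R$, and $v_\eps'\to\bar v'$ in $L^2(\R)$;
\item conversely, if $f$ is Lipschitz continuous and, along a sequence $\eps_n\to0^+$, there are front profiles (critical or not) which converge uniformly on $\R$, then \textnormal{(G)} holds.
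\end{enumerate}
\end{theorem}

The proof rests on three lemmas.

\begin{lemma}\label{convy}
For every $\eta>0$, one has $-\delta_\eps\leq y_\eps-\bar y\leq\eta+\bar c\,(1-R_\eps(\eta))$ on $[0,1]$. In particular,
$$
d_\eps:=\delta_\eps+\Vert y_\eps-\bar y\Vert_{L^\infty(0,1)}\to0.
$$
\end{lemma}
\begin{proof}
For $s\geq v$ we have $y_\eps(v)=y_\eps(s)+\int_v^s(f-c_\eps^*p_\eps)$. Using $y_\eps(s)\geq0$ and $p_\eps<1$, and maximizing over $s$, we get the lower bound. The upper bound is trivial if $y_\eps(v)\leq\eta$. Otherwise, take for $s$ the first point to the right of $v$ where $y_\eps=\eta$. Then $c_\eps^*p_\eps\geq\bar cR_\eps(\eta)$ on $[v,s]$, and the bound follows. The last claim is obtained by letting $\eps\to0^+$, with Lemma \ref{barrier}, and then $\eta\to0^+$.
\end{proof}

\begin{lemma}\label{exist}
If \textnormal{(G)} holds, then admissible speeds exist for every small $\eps$.
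\end{lemma}
\begin{proof}
By (G), $f>0$ on $[1-\sigma,1)$ for some $\sigma\in(0,1/2)$. On this interval $Y_c>0$ for all $c$ and $\eps$. Indeed, $Y_c'=-f<0$ at each of its points where $Y_c\leq0$, so that one such point would force $Y_c(1)<0$. Again by (G), there is $\mu>0$ such that $\bar y>\mu$ on the compact set $\{v\in[\theta,1-\sigma]:f(v)\leq0\}$.

Suppose that $c\geq\bar c$ and that $Y_c$ has zeros in $(0,1)$, and let $v_0$ be the largest one. Then $Y_c'(v_0)\geq0$, and $0\leq Y_c(s)\leq\int_{v_0}^s(c-f)$ for all $s\geq v_0$. Therefore
$$
f(v_0)\leq0 \quad\text{ and }\quad \bar y(v_0)\leq c-\bar c.
$$
For $c=\bar c$ this contradicts (G), while for $c\leq\bar c+\mu$ it implies $v_0<\theta$.

Consider now the set of $c\geq\bar c$ such that $Y_c>0$ on $[0,1)$. It contains $\bar c$, because $Y_{\bar c}>0$ on $(0,1)$ and $\bar c$ is not admissible. It is an interval by monotonicity, and it is relatively open in $[\bar c,+\infty)$ because positivity only has to be checked on $[0,1-\sigma]$. For small $\eps$ it does not contain $\bar c+\mu$, by Item 2 of Lemma \ref{barrier}. Hence it has the form $[\bar c,c_0)$ with $c_0\leq\bar c+\mu$. By Item 1 of that lemma and continuity, $Y_{c_0}\geq\psi_\eps>0$ on $(0,\theta]$. By the previous paragraph, $Y_{c_0}$ is then positive on $(0,1)$. As $c_0$ does not belong to the set, $Y_{c_0}(0)=0$, so $c_0$ is admissible.
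\end{proof}

\begin{lemma}\label{slope}
If \textnormal{(G)} holds and $v_2\in(0,1)$, there is $p_0>0$ such that $p_\eps\geq p_0$ on $[\eps,v_2]$ for every small $\eps$.
\end{lemma}
\begin{proof}
On $[\eps,\theta]$, Lemma \ref{barrier} gives $p_\eps\geq\phi^{-1}(\bar c/2)$. By compactness, it remains to find a bound near any given $v_0\in(0,1)$. If $\bar y(v_0)>0$, then $p_\eps\to1$ uniformly near $v_0$, by Lemma \ref{convy}. Otherwise, (G) provides $\mu\in(0,\bar c]$ and $\sigma>0$ with $f\geq\mu$ on $[v_0-\sigma,v_0+2\sigma]\subset(0,1)$. Suppose that $c_\eps^*p_\eps(v)<\mu/2$ at a point $v$ with $|v-v_0|\leq\sigma$. As long as this inequality holds, we have $y_\eps'<-\mu/2$, so that $p_\eps$ decreases. The inequality thus persists up to $v_0+2\sigma$, and
$$
\mu\sigma/2\leq y_\eps(v)=\eps Q(p_\eps(v))\leq\eps Q(1/2).
$$
This is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
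Item 1 is contained in Lemmas \ref{barrier} and \ref{convy}.
\smallbreak
2. Existence is Lemma \ref{exist}. Fix $v_2\in(\mathcal V_0,1)$. By (G), the open sets $\{\bar y>0\}$ and $\{f>0\}$ cover $(0,1)$, and the first one contains $(0,\theta]$. So $[0,v_2]$ can be divided into finitely many compact intervals $J$, each of one of the following two kinds.

(a) $\bar y>0$ on $J\setminus\{0\}$. Here $P=1$ and $c_\eps^*(1-p_\eps)=\delta_\eps+(\bar y-y_\eps)'$. By Lemma \ref{slope},
\begin{equation}\label{kinda}
\int_{J\cap[\eps,1]}\Big|\frac1{p_\eps}-\frac1P\Big|\leq\frac1{p_0}\int_J(1-p_\eps)\leq\frac{2d_\eps}{\bar c\,p_0}.
\end{equation}

(b) $f>0$ on $J$. We have $q_\eps'=y_\eps'/p_\eps=c_\eps^*-f/p_\eps$, and $\bar y'=\bar c-f/P$ almost everywhere. Hence
\begin{equation}\label{kindb}
f\cdot\Big(\frac1{p_\eps}-\frac1P\Big)=\delta_\eps-(q_\eps-\bar y)' \quad\text{ a.e. on } J.
\end{equation}
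For $r\in(0,1)$, the inequalities $r(\phi(p)-\phi(r))\leq Q(p)\leq\phi(p)$ give $y_\eps\leq q_\eps\leq y_\eps/r+\eps\phi(r)$. So $q_\eps\to\bar y$ uniformly, and \eqref{kindb} tends to $0$ in the sense of distributions. Being bounded in $L^\infty(J)$ by Lemma \ref{slope}, it tends to $0$ weakly$^*$, and the same is then true of $1/p_\eps-1/P$. The primitives of this last function, taken from the left end of $J$, thus tend to $0$ uniformly on $J$.

From (a) and (b) we get $\sup_{[\eps,v_2]}|z_\eps-\bar z|\to0$. At $z=z_\eps(v)$ we have
$$
|v_\eps(z)-\bar v(z)|=|\bar v(\bar z(v))-\bar v(z_\eps(v))|\leq|\bar z(v)-z_\eps(v)|.
$$
Using monotonicity for $z\leq z_\eps(\eps)$, we obtain
\begin{equation}\label{inverse}
\sup_{z\leq z_\eps(v_2)}|v_\eps(z)-\bar v(z)|\leq\eps+\sup_{[\eps,v_2]}|z_\eps-\bar z|.
\end{equation}
For $z\geq z_\eps(v_2)$, both profiles take values in $[v_2-o(1),1]$. As $v_2$ is arbitrary, the convergence is uniform on $\R$. Finally,
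$$
\int_\R(v_\eps')^2=\int_0^1p_\eps=\frac{F(1)}{c_\eps^*}\to\frac{F(1)}{\bar c}=\int_0^1P=\int_\R(\bar v')^2.
$$
So $v_\eps'\to\bar v'$ weakly in $L^2(\R)$ with convergence of the norms, and hence strongly.
\smallbreak
3. Suppose that $v_0\in\cI$ and $f(v_0)\leq0$, and let $L$ be a Lipschitz constant for $f$. Since $g'(v_0)>0$, the function $g$ increases on some interval $[v_0-\sigma,v_0]\subset(0,1)$, which is therefore contained in $\cI$. Let $J=[v_0-2r,v_0-r]$ with $0<r\leq\sigma/2$. By Item 1, $y_\eps\to0$ on $J$ along the given sequence, so \eqref{ODE} gives
$$
c_\eps^*\int_Jp_\eps\to\int_Jf\leq2Lr^2.
$$
By the Cauchy-Schwarz inequality, $\liminf\int_J1/p_\eps\geq\bar c/(2L)$. Summing over $r=2^{-j}\sigma$, $j\geq1$, we find $z_\eps(v_0)-z_\eps(v_0-\sigma)\to+\infty$. A noncritical front needs at least as much space to pass from $v_0-\sigma$ to $v_0$, because $Y_c\leq y_\eps$ for $c\geq c_\eps^*$. On the other hand, a uniform limit of front profiles tends to $0$ at $-\infty$ and to $1$ at $+\infty$, so these passages must take place in a fixed bounded interval. This is a contradiction.
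\end{proof}

\subsection{Reaction terms of type A, B and C}

\begin{corollary}\label{ABC}
Let $f$ be of type A, B or C. Then $c_\eps^*\to\bar c=f(v_+)>F(1)$, and $v_\eps\to\bar v$ uniformly on $\R$. The limit profile satisfies $\bar v(z)=(z-z_0)^+$ for $z\leq z_0+v_+$, and $\bar v<1$ on $\R$. It solves $\bar cv'=f(v)$ for large $z$, and it does so for all $z\geq z_0+v_+$ if and only if $f\leq\bar c$ on $[v_+,1]$.
\end{corollary}
\begin{proof}
The least element of $\cI$ is $\min Z$, where $f=\bar c>0$. For each of the three types, this implies $f>0$ on $[\min Z,1)$, so (G) holds. If $f\leq\bar c$ on $[v_+,1]$, then $[v_+,1)\subset\cI$. Conversely, the inviscid equation and $\bar v'\leq1$ force $f(\bar v)\leq\bar c$. The rest follows from Theorem \ref{main}, \eqref{propZ} and the definition of $\bar v$.
\end{proof}

This contains \cite[Theorems 26 and 31]{Gar23}. Indeed, $f(v_+)$ is the average of $f$ on $[0,v_+]$, so $f$ exceeds this value somewhere before $v_+$. Under (F), $f$ is thus decreasing on $[v_+,1]$, and then $F(v)>vf(v)$ for $v>v_+$.

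\begin{remark}\emph{(The bistable conjecture).}
By Corollary \ref{ABC}, no reaction of type C with $F(1)>0$ has a fully piecewise linear limit profile, or limit speed $F(1)$. The numerical evidence in \cite[Section 4.5]{Gar23} concerns $f(s)=s(1-s)(s-\alpha)$ with $\alpha=0.45$. For this cubic, $v_+$ is the larger root of $9v^2-8(1+\alpha)v+6\alpha=0$. We find $v_+\approx0.984$ and $\bar c\approx0.00840$, against $F(1)\approx0.00833$. The inviscid tail is thus present, but hard to see in a plot.
\end{remark}

\begin{remark}\label{humps}\emph{(What changes without \textnormal{(F)}).}
Let $f$ be piecewise affine, with values $0,1,\eta,1,0$ at $0,\frac14,\frac12,\frac34,1$. For $\eta=0$, the quotient $F(v)/v$ has two local maxima: the value $2-\sqrt2\approx0.586$ at $v=1/\sqrt8$, and the value $4-2\sqrt3\approx0.536$ at $v=\sqrt3/2$. The second point is the largest root of $F(v)=vf(v)$. For small $\eta>0$, $f$ is of type A and these numbers change little, so the largest root does \emph{not} give the limit speed.

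Moreover, $f(3/4)>\bar c$, so $3/4$ lies in a second component $(v_1,v_2)$ of $\{\bar y>0\}$. Here $v_1>v_+$, because $g(v_1)=g(v_2)>0$. The only point of $(v_+,3/4)$ where $f=\bar c$ is a strict local maximum of $g$, and does not belong to $\cI$. Hence $f(v_1)<\bar c$. The limit profile consists of a linear, an inviscid, a linear and an inviscid piece, and it has a corner at the level $v_1$.
\end{remark}

\section{Sharp convergence rates for the Born-Infeld operator}\label{sec4}

From now on $\phi(s)=s/\sqrt{1-s^2}$, and $C$ denotes positive constants independent of $\eps$. In this case $R(s)=\sqrt{s(2+s)}/(1+s)$ and $q_\eps=\sqrt{y_\eps^2+2\eps y_\eps}$, so that
\begin{equation}\label{tail}
\frac1{2(1+s)^2}\leq1-R(s)=\frac{1}{(1+s)\big(1+s+\sqrt{s(2+s)}\big)}\leq\frac1{2s^2}, \qquad y_\eps\leq q_\eps\leq y_\eps+\eps.
\end{equation}
We will repeatedly use the inequality between arithmetic and geometric means in the form
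\begin{equation}\label{AG}
\frac{\xi}{2s^2}+s\zeta\geq\frac32\,\xi^{1/3}\zeta^{2/3} \qquad(\xi,\zeta\geq0,\ s>0), \quad\text{ with equality if } \xi=s^3\zeta.
\end{equation}

\subsection{A variational formula for the correction to the speed}

Let $\cW$ be the set of the absolutely continuous, nonincreasing functions $w$ on $[0,1]$ such that $w=1$ on $[0,\theta]$ and $w(1)=0$. For $t\geq0$, define
$$
\cN(w)=\frac32\int w^{1/3}|w'|^{2/3}, \qquad \Lambda(t)=\sup_{w\in\cW}\frac{\int_0^1fw+t\,\cN(w)}{\int_0^1w}.
$$
We write $\cN_E(w)$ when the integral defining $\cN$ is restricted to a measurable set $E\subset[0,1]$. By H\"older's inequality and by \eqref{AG}, for every $\gamma>0$,
\begin{equation}\label{NE}
\cN_E(w)\leq\frac32|E|^{1/3}, \qquad t\,\cN_E(w)\leq\gamma\int_E|w'|+\frac{t^3}{2\gamma^2}.
\end{equation}
Since $\theta\leq\int_0^1w\leq1$, the function $\Lambda$ is convex and Lipschitz continuous. An integration by parts gives
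\begin{equation}\label{Lambdag}
\Lambda(t)-\bar c=\sup_{w\in\cW}\frac{t\,\cN(w)-\int_0^1g|w'|}{\int_0^1w}.
\end{equation}
Letting $|w'|$ concentrate at $v_+$, we see that $\Lambda(0)=\bar c$.

\begin{theorem}\label{formula}
Assume \textnormal{(H)} and set $t_\eps=(\bar c\,\eps^2)^{1/3}$. Then, for $\eps\to0^+$,
$$
c_\eps^*=\Lambda(t_\eps)+O(\eps) \qquad\text{ and }\qquad \frac{c_\eps^*-\bar c}{\eps}\to+\infty.
$$
In particular, $c_\eps^*-\bar c\sim\Lambda(t_\eps)-\bar c$.
\end{theorem}
\begin{proof}
Write $c=c_\eps^*$ and $t=(c\,\eps^2)^{1/3}$. Multiplying \eqref{ODE} by $w\in\cW$ and integrating by parts, we get
\begin{equation}\label{weighted}
c\int_0^1w-\int_0^1fw=\int_0^1\big(c(1-p_\eps)w+y_\eps|w'|\big).
\end{equation}
By \eqref{tail} and \eqref{AG}, the right-hand side is at least
$$
\int_0^1\Big(\frac{t^3w}{2(y_\eps+\eps)^2}+(y_\eps+\eps)|w'|\Big)-\eps\geq t\,\cN(w)-\eps.
$$
As $w$ is arbitrary, $c\geq\Lambda(t)-\eps/\theta$.

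For the opposite bound, take $w=1$ on $[0,\theta]$ and $w(v)=\exp\big(-t^3\int_\theta^vy_\eps^{-3}\big)$ on $[\theta,1)$. Since $y_\eps$ is Lipschitz continuous and vanishes at $1$, we have $w(1^-)=0$, so $w\in\cW$. On $(\theta,1)$ it holds $t^3w=y_\eps^3|w'|$. By \eqref{tail} and the equality case of \eqref{AG},
$$
\int_\theta^1\big(c(1-p_\eps)w+y_\eps|w'|\big)\leq\int_\theta^1\Big(\frac{t^3w}{2y_\eps^2}+y_\eps|w'|\Big)=t\,\cN(w).
$$
On $[0,\theta]$, Lemma \ref{barrier} gives $p_\eps(v)\geq\phi^{-1}(\bar cv/(2\eps))$, whence
$$
\int_0^\theta(1-p_\eps)\leq\frac{2\eps}{\bar c}\int_0^{+\infty}\Big(1-\frac{x}{\sqrt{1+x^2}}\Big)dx=\frac{2\eps}{\bar c}.
$$
Now \eqref{weighted} yields $c\leq\Lambda(t)+2c\,\eps/(\bar c\,\theta)$.

Since $c\to\bar c$, we have proved $c=\Lambda(t)+O(\eps)$. The Lipschitz continuity of $\Lambda$ gives $c-\bar c=O(\eps^{2/3})$. Hence $t-t_\eps=O(\eps^{4/3})$, and the first claim follows.

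For the second one, fix $M>0$ and let $w$ decrease affinely from $1$ to $0$ on $[v_+-M\eps,v_+]$. Then $t_\eps\cN(w)=\frac98(\bar cM)^{1/3}\eps$, while $\int_0^1g|w'|=o(\eps)$ because $g(v_+)=g'(v_+)=0$. By \eqref{Lambdag}, $\liminf(\Lambda(t_\eps)-\bar c)/\eps\geq\frac98(\bar cM)^{1/3}$, and $M$ is arbitrary.
\end{proof}

\subsection{Explicit rates for the critical speed}

For $m>1$, we introduce the constant
$$
K_m=\sup_W\Big\{\cN(W)-\int_\R|x|^m|W'(x)|\,dx\Big\}.
$$
Here $W$ ranges over the absolutely continuous, nonincreasing functions on $\R$ which equal $1$ near $-\infty$ and $0$ near $+\infty$, and the integral in $\cN(W)$ is taken over $\R$. Replacing $W(x)$ by $W(x/\ell)$ multiplies the two terms by $\ell^{1/3}$ and by $\ell^m$, respectively. Taking $\ell$ small shows that $K_m>0$. For $t,B>0$, taking $\ell=(t/B)^{3/(3m-1)}$ shows that
\begin{equation}\label{scaling}
\sup_W\Big\{t\,\cN(W)-B\int_\R|x|^m|W'|\Big\}=K_m\Big(\frac{t^{3m}}{B}\Big)^{\frac1{3m-1}}.
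\end{equation}
Moreover, \eqref{AG} with $s=1+|x|^m$ gives $K_m\leq1+\frac12\int_\R(1+|x|^m)^{-2}dx<+\infty$.

\begin{theorem}\label{rates}
Assume \textnormal{(H)}. The following hold for $\eps\to0^+$:
\begin{enumerate}
\item $\eps^{-2/3}(c_\eps^*-\bar c)$ has a finite limit, which lies between $\frac98(\bar c\,|Z|)^{1/3}$ and $\frac3{2\theta}(\bar c\,|Z|)^{1/3}$; in particular, the limit is positive if and only if $Z$ has positive measure;
\item if $Z=\{v_+\}$ and $g(v)\sim A|v-v_+|^m$ for $v\to v_+$, with $A>0$ and $m>1$, then
$$
c_\eps^*-\bar c\sim\frac{K_m}{v_+}\Big(\frac{\bar c^{\,m}}{A}\Big)^{\frac1{3m-1}}\eps^{\frac{2m}{3m-1}};
$$
\item in particular, if $Z=\{v_+\}$ and $f'(v_+)$ exists and is negative, then, with $\kappa=2^{1/5}K_2$,
\begin{equation}\label{45}
c_\eps^*=\bar c+\frac{\kappa}{v_+}\Big(\frac{\bar c^{\,2}}{|f'(v_+)|}\Big)^{1/5}\eps^{4/5}+o(\eps^{4/5}).
\end{equation}
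\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{formula}, it suffices to study \eqref{Lambdag} for $t\to0^+$.
\smallbreak
1. By convexity the right derivative $\Lambda'(0)$ exists, and the limit in question is $\bar c^{1/3}\Lambda'(0)\geq0$. If $|Z|>0$, the weight $w(v)=|Z\cap[v,1]|/|Z|$ satisfies $\int_0^1g|w'|=0$ and $\cN(w)=\frac98|Z|^{1/3}$. This gives the lower bound. For the upper bound, we apply the first inequality in \eqref{NE} to $\{g\leq\gamma\}$ and the second one to its complement, obtaining
$$
\theta\,(\Lambda(t)-\bar c)\leq\frac32\,t\,|\{g\leq\gamma\}|^{1/3}+\frac{t^3}{2\gamma^2}.
$$
We divide by $t$, and let first $t\to0^+$ and then $\gamma\to0^+$.
\smallbreak
2. Set
$$
\Sigma(t)=\sup_{w\in\cW}\Big\{t\,\cN(w)-\int_0^1g|w'|\Big\}, \qquad h(t)=\Big(\frac{t^{3m}}{A}\Big)^{\frac1{3m-1}}.
$$
For a fixed $W$ and $\ell=(t/A)^{3/(3m-1)}$, the weight $w(v)=W((v-v_+)/\ell)$ belongs to $\cW$ when $t$ is small. These weights show that $\liminf\Sigma(t)/h(t)\geq K_m>0$.

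For the reverse inequality, fix $0<B<B'<A$. On $[\theta,1]$ the function $g$ vanishes only at $v_+$. So there is $\sigma>0$ such that $J=[v_+-\sigma,v_++\sigma]\subset(\theta,1)$ and $g(v)\geq B'\min\{|v-v_+|,\sigma\}^m$ on $[\theta,1]$. Let $E=[\theta,1]\setminus J$ and $\gamma=(B'-B)\sigma^m$. Given $w\in\cW$, let $W(x)=w(v_++x)$ for $|x|\leq\sigma$, and join $W$ affinely to the values $1$ and $0$ over two adjacent intervals of length $r$. Applying \eqref{scaling} and letting $r\to0^+$, we get
$$
t\,\cN_J(w)\leq B\int_J|v-v_+|^m|w'|+B\sigma^m\int_E|w'|+K_m\Big(\frac{t^{3m}}{B}\Big)^{\frac1{3m-1}}.
$$
Adding the second inequality in \eqref{NE} gives
$$
t\,\cN(w)\leq\int_0^1g|w'|+K_m\Big(\frac{t^{3m}}{B}\Big)^{\frac1{3m-1}}+\frac{t^3}{2\gamma^2}.
$$
Since $t^3=o(h(t))$ and $B<A$ is arbitrary, $\Sigma(t)\sim K_mh(t)$.

Finally, only the weights with positive numerator matter in \eqref{Lambdag}, and they satisfy $\int_0^1g|w'|\leq3t/2$. The probability measures $|w'|\,dv$ on $[\theta,1]$ thus concentrate at $v_+$, so that $\int_0^1w=\int_0^1v|w'|\to v_+$, uniformly over these weights. Hence $\Lambda(t)-\bar c\sim K_mh(t)/v_+$.
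\smallbreak
3. This is Item 2 with $m=2$ and $A=|f'(v_+)|/2$.
\end{proof}

\begin{remark}\label{optimal}\emph{(All the exponents in $[2/3,1)$ occur).}
Let $g\in C^1([0,1])$ be nonnegative and of class $C^2$ near the endpoints, with $g(0)=0$, $g'(0)=g'(1)=1$, $g'<1$ on $(0,1)$, and with a zero in $(0,1)$. Then $f=1-g'$ is of type A, $\bar c=1$, and $g$ is the function in \eqref{defc}. One can let $g$ vanish on an interval, or at a single interior point with any order $m>1$. So neither of the two general bounds $\eps\ll c_\eps^*-\bar c\leq C\eps^{2/3}$ holds with a better exponent, even within type A.
\end{remark}

\begin{remark}\emph{(The constant $\kappa$).}
By \eqref{scaling}, $\kappa=\sup_W\{\cN(W)-\frac12\int_\R x^2|W'|\}$. The function $W(x)=\exp(-e^x)$ has $\cN(W)=\frac32\Gamma(\frac23)$, and the density $|W'|$ has variance $\pi^2/6$. Centering, optimizing over dilations and truncating, we find
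$$
\kappa\geq\frac54\,\Gamma(\tfrac23)\Big(\frac{3\,\Gamma(\frac23)}{\pi^2}\Big)^{1/5}>1.41.
$$
Next, let $U(x)=\frac98-\frac x2$ for $x\geq0$ and $U(x)=\frac98+\frac12\int_x^0(\frac98+\frac{r^2}2)^{-2}dr$ for $x<0$. Then $s=U+x^2/2$ is positive and $-U'\geq1/(2s^2)$. By \eqref{AG}, $\frac32W^{1/3}|W'|^{2/3}-\frac12x^2|W'|\leq-(UW)'$ for every competitor $W$. Hence $\kappa\leq U(-\infty)=\frac98+\frac{4\pi}{27}<1.6$.

For $\eps=10^{-3}$, the first two terms of \eqref{45} then give a value between $0.1919$ and $0.1925$ if $f(s)=s(1-s)$, and between $0.6253$ and $0.6260$ if $f(s)=s(1-s)(1+5s)$. The speeds computed by shooting in \cite[Appendix]{Gar23} are $0.193$ and $0.626$.
\end{remark}

\subsection{Rates for the critical profile}

\begin{theorem}\label{profiles}
Assume \textnormal{(H)} and \textnormal{(G)}, and let $f$ be Lipschitz continuous on $[0,1]$ and nonincreasing near $1$. Then, for small $\eps$,
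$$
C^{-1}(c_\eps^*-\bar c)\leq\Vert v_\eps-\bar v\Vert_{L^\infty(\R)}\leq C\eps^{2/3}.
$$
If $f$ is nonincreasing on the whole of $[v_+,1]$, then also $\Vert v_\eps-\bar v\Vert_{L^\infty(\R)}\leq C(c_\eps^*-\bar c)$.
\end{theorem}

By Remark \ref{optimal}, the exponent $2/3$ is optimal here too. For the Fisher reaction, the distance between $v_\eps$ and $\bar v$ is exactly of order $\eps^{4/5}$.

\begin{proof}
Recall that $\eps=o(\delta_\eps)$ by Theorem \ref{formula}. We first show that
\begin{equation}\label{claim}
C^{-1}\delta_\eps\leq\Vert v_\eps-\bar v\Vert_{L^\infty(\R)}\leq Cd_\eps.
\end{equation}
Choose $\mathcal V_0<v_1<v_2<1$ such that $f$ is nonincreasing on $[v_1,1]$ and $f(v_1)<\bar c$; then $[v_1,1)\subset\cI$. Divide $[0,v_2]$ as in the proof of Theorem \ref{main}. On the intervals of kind (a) we have \eqref{kinda}. On those of kind (b), we divide \eqref{kindb} by $f$ and integrate by parts, using that $1/f$ is Lipschitz continuous there and that $|q_\eps-\bar y|\leq d_\eps+\eps$ by \eqref{tail}. This gives $|z_\eps-\bar z|\leq Cd_\eps$ on $[\eps,v_2]$. Fix $z_1$ with $v_1<\bar v(z_1)<v_2$. For small $\eps$ also $v_1<v_\eps(z_1)<v_2$, and \eqref{inverse} yields $|v_\eps-\bar v|\leq Cd_\eps$ on $(-\infty,z_1]$.

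On $[v_1,1]$, the constant $\eps Q(f(v_1)/\bar c)$ is a lower solution of \eqref{ODE} for $c=c_\eps^*$. By \eqref{comp} and \eqref{tail}, $q_\eps\leq C\eps$ there. Therefore, on $[z_1,+\infty)$, the function $e=c_\eps^*v_\eps-\eps\phi(v_\eps')-\bar c\,\bar v$ satisfies
\begin{equation}\label{err}
e=\bar c\,(v_\eps-\bar v)+\delta_\eps v_\eps+O(\eps), \qquad e'=f(v_\eps)-f(\bar v).
\end{equation}
Wherever $|e|>2\delta_\eps$, the functions $e$ and $v_\eps-\bar v$ have the same sign, so $ee'\leq0$ by the monotonicity of $f$. Hence $|e|\leq\max\{|e(z_1)|,2\delta_\eps\}\leq Cd_\eps$, which proves the upper bound in \eqref{claim}. Integrating $e'$ over $[z_1,z_1+1]$ and using \eqref{err}, we also get
$$
\delta_\eps\big(v_\eps(z_1+1)-v_\eps(z_1)\big)\leq C\Vert v_\eps-\bar v\Vert_{L^\infty(\R)}+C\eps.
$$
The difference on the left has a positive limit, and the lower bound follows.

It remains to estimate $d_\eps$. Lemma \ref{convy} with $\eta=\eps^{2/3}$, together with \eqref{tail} and Theorem \ref{rates}, gives $d_\eps\leq C\eps^{2/3}$. Suppose now that $f$ is nonincreasing on $[v_+,1]$, so that $\bar y=0$ there. On $[0,v_+]$ we have
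$$
y_\eps(v)-\bar y(v)=\delta_\eps v-c_\eps^*\int_0^v(1-p_\eps).
$$
The left-hand side is positive at $v_+$, so $c_\eps^*\int_0^{v_+}(1-p_\eps)\leq\delta_\eps$. Thus $|y_\eps-\bar y|\leq\delta_\eps$ on $[0,v_+]$. On $[v_+,1]$ the function $y_\eps$ is nonincreasing: if $c_\eps^*R_\eps(y_\eps)>f$ at one point, this inequality would persist up to $1$, contradicting $y_\eps(1)=0$. Hence $0\leq y_\eps\leq\delta_\eps$ there, and $d_\eps\leq2\delta_\eps$.
\end{proof}

\section{Final remarks: the two-parameter model}\label{sec5}

We finally turn to the general equation considered in \cite{Gar23},
$$
u_t=\left(\frac{u_x}{\sqrt{a^2-b^2u_x^2}}\right)_x+f(u), \qquad a,b>0,
$$
with $f$ of type A, B or C. For all $a$ and $b$ it has a critical speed $c_{a,b}^*$ and a critical profile $v_{a,b}$ \cite[Proposition 3]{Gar23}. The same is true for $u_t=u_{xx}+f(u)$ (see \cite{AroWei, BonSan}), whose critical speed and profile we denote by $c_L^*>0$ and $v_L$. All the profiles take the value $\mathcal V_0$ at $0$. We set
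$$
\hat c_\eps=\frac{c_\eps^*}{\sqrt{1+\eps}}, \quad \hat v_\eps(z)=v_\eps(\sqrt{1+\eps}\,z), \qquad (\hat c_0,\hat v_0)=(\bar c,\bar v), \qquad (\hat c_\infty,\hat v_\infty)=(c_L^*,v_L).
$$

\begin{theorem}\label{ab}
Let $f$ be of type A, B or C. The map $\eps\mapsto(\hat c_\eps,\hat v_\eps)$ is continuous from $[0,+\infty]$ to $(0,+\infty)\times L^\infty(\R)$, and
\begin{equation}\label{resc}
c_{a,b}^*=\lambda\,\hat c_{a/b^2}, \qquad v_{a,b}(z)=\hat v_{a/b^2}(z/\lambda), \qquad\text{ where }\ \lambda=\frac{\sqrt{a+b^2}}{a}.
\end{equation}
Consequently, $c_{a,b}^*/\lambda$ lies between two positive constants depending only on $f$. Along any sequence of parameters, $v_{a,b}$ tends to the Heaviside function pointwise on $\R\setminus\{0\}$ if and only if $\lambda\to0$, and it tends pointwise to $\mathcal V_0$ if and only if $\lambda\to+\infty$.
\end{theorem}
\begin{proof}
A change of variable gives $v_{a,b}(z)=v_\eps(az/b)$ and $c_{a,b}^*=(b/a)c_\eps^*$ with $\eps=a/b^2$, which is \eqref{resc}. Continuity at $0$ is Corollary \ref{ABC}.

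Let $S_\eps=\sqrt{1+\eps}\,R_\eps$ and $S_\infty(y)=\sqrt{2y^+}$, and define $y_\infty$ by $y_\infty(v_L)=(v_L')^2/2$. For $\eps\in(0,+\infty]$, $\hat c_\eps$ is the least $c$ for which $y'=cS_\eps(y)-f$ has a solution satisfying \eqref{BC}. That solution is $y_\eps$, it is bounded by $M=\int_0^1|f|$, and $\hat v_\eps'=S_\eps(y_\eps(\hat v_\eps))$. The comparison principle \eqref{comp} and the last assertion of Lemma \ref{critical} hold for $S_\infty$ as well, with the same proofs.

Fix $\eps_0\in(0,+\infty]$ and $r>1$. Since
$$
\frac{S_\eps(y)}{\sqrt{2y}}=\sqrt{1+\frac1\eps}\ \frac{\sqrt{1+y/(2\eps)}}{1+y/\eps},
$$
we have $r^{-1}S_{\eps_0}\leq S_\eps\leq rS_{\eps_0}$ on $[0,M]$ for $\eps$ near $\eps_0$. So $y_{\eps_0}$ is a lower solution of the $\eps$-equation with speed $r\hat c_{\eps_0}$, and $\hat c_\eps\leq r\hat c_{\eps_0}$. Likewise $\hat c_{\eps_0}\leq r\hat c_\eps$. Hence $\hat c_\eps\to\hat c_{\eps_0}$ for $\eps\to\eps_0$. By the Arzel\`a-Ascoli Theorem and backward uniqueness, $y_\eps\to y_{\eps_0}$ uniformly. As $y_{\eps_0}>0$ on $(0,1)$, the inverse profiles $\int_{\mathcal V_0}^vds/S_\eps(y_\eps(s))$ converge locally uniformly in $(0,1)$. As in the proof of Theorem \ref{main}, $\hat v_\eps\to\hat v_{\eps_0}$ uniformly on $\R$.

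Finally, every sequence of parameters has a subsequence along which $a/b^2\to\eps_0$ and $\lambda\to\lambda_0$ in $[0,+\infty]$. By \eqref{resc}, the profiles then tend to the Heaviside function if $\lambda_0=0$, and to $\mathcal V_0$ if $\lambda_0=+\infty$. Otherwise they tend uniformly to the continuous, nonconstant function $\hat v_{\eps_0}(\cdot/\lambda_0)$.
\end{proof}

In the regime left open in \cite[Section 5]{Gar23}, namely $a,b\to+\infty$ with $b/a\to0$ and $b^2/a\not\to0$, one has $\lambda\to0$. The limit profile is therefore the Heaviside function, as the simulations in that paper suggested. For $a=1$ and $b\to0^+$, Theorem \ref{ab} gives $c_{a,b}^*\to c_L^*$ and $v_{a,b}\to v_L$. In the type A case, this was obtained in \cite[Theorem 14 and Remark 15]{Gar23} only when $f'(0)$ exists.

\section{Conclusion}

For a small singular diffusion, the critical speed tends to the \textbf{largest average of the reaction over the intervals $[0,v]$}. The limit profile is inviscid at the levels from which no forward average of $f$ exceeds that speed, and it has slope $1$ at all the other levels in $(0,1)$. For the Born-Infeld operator, the correction to the speed is of order $\eps^{4/5}$ in the nondegenerate case and of order $\eps^{2/3}$ at worst.

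Some questions remain open. We have proved that (G) is necessary only for Lipschitz continuous reactions, we have obtained rates only for the Born-Infeld flux, and we do not know a closed form for $\kappa$.

\end{document}
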